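\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}

\title{A Short Proof of the Generalized Geroch Conjecture with Arbitrary Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By slicing down to a curve, we give a short proof of S.~Chen's theorem that $M\# X$ has no complete metric of positive scalar curvature when $M$ is a Schoen--Yau--Schick manifold of dimension $3\le n\le 7$ and $X$ is arbitrary. One further lemma gives Chen's companion theorem on $m$-intermediate curvature, in its full range of dimensions.

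The only deep input is the existence and regularity of area-minimizing hypersurfaces in closed manifolds. We use no $\mu$-bubbles, cyclic covers or boundary value problems, and we do not assume the compact case of either theorem.
\end{abstract}

\maketitle

\section{Introduction}

Geroch's conjecture, that $\T^n$ carries no metric of positive scalar curvature, was proved by Schoen and Yau \cite{SY79} for $n\le 7$ and by Gromov and Lawson \cite{GL83} in general. The obstruction survives when arbitrary ends are attached. Chodosh and Li \cite{CL24} ruled out complete metrics of positive scalar curvature on $\T^n\# X$ for $3\le n\le 7$; see also \cite{LUY20} for $n=3$ and \cite{WZ22} for spin $X$. Chen \cite{Che24} replaced the torus by any manifold of the following kind.

\begin{defn}[\cite{SY79,Sch98,Gro18}]
A closed oriented manifold $M^n$ is \emph{Schoen--Yau--Schick (SYS)} if, for some $\beta_1,\dots,\beta_{n-2}\in H^1(M;\Z)$, the class $[M]\frown(\beta_1\smile\dots\smile\beta_{n-2})$ is not spherical. Here the spherical classes are those in the image of $\pi_2(M)\to H_2(M;\Z)$.
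\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{Che24}}]\label{thm:SYS}
If $M^n$ is an SYS manifold with $3\le n\le 7$ and $X^n$ is any manifold, then no complete metric on $M\# X$ has positive scalar curvature.
\end{thm}

Chen also treated the curvature conditions of Brendle, Hirsch, and Johne.

\begin{defn}[\cite{BHJ24}]
For $1\le m\le n-1$, the \emph{$m$-intermediate curvature} of a Riemannian $n$-manifold is the continuous function
$$\cC_m(x)=\min\sum_{p=1}^m\sum_{q=p+1}^n\sec(e_p,e_q),$$
where the minimum is over the orthonormal bases $e_1,\dots,e_n$ of the tangent space at $x$.
\end{defn}

Thus $\cC_1$ is the least Ricci eigenvalue, and $2\cC_{n-1}$ is the scalar curvature $R$. The next theorem carries the obstruction of \cite{BHJ24} over to arbitrary ends.

\begin{thm}[{\cite[Theorem 1.6]{Che24}}]\label{thm:int}
Let $3\le n\le 5$ and $1\le m\le n-1$, or let $6\le n\le 7$ and $m\in\{1,n-2,n-1\}$. Let $F:N^n\to M^{n-m}\times\T^m$ be a map of nonzero degree between closed oriented manifolds. If $X^n$ is any manifold, then no complete metric on $N\# X$ has $\cC_m>0$.
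\end{thm}

In this range $m=1$, or $n-m\le 2$, or $(n,m)=(5,2)$. In each case
\begin{equation}\label{eq:range}
\delta:=2m-(m-1)r>0,\qquad\text{where } r:=n-m.
\end{equation}
We assume $3\le n\le 7$ and \eqref{eq:range} throughout. The manifolds $M$, $N$, $X$ have no boundary, and by passing to components we take them to be connected.

The purpose of this paper is to prove both theorems more simply. The earlier proofs of Theorem~\ref{thm:SYS} that we know all add Gromov's $\mu$-bubbles to the Schoen--Yau descent. Chen \cite{Che24} passes to an infinite cyclic cover, builds a potential that blows up along the ends, finds a $\mu$-bubble, deforms its metric conformally, and invokes the closed case. The potential can be chosen more economically (see \cite{CRZ23} and \cite[Section 2]{SWWZ26}), but the other steps remain. A second proof follows from \cite[Proposition 1.11]{Che26}. There, $\mu$-bubbles, a calibration, and a conformal Robin problem give large compact domains a metric of positive scalar curvature with minimal boundary; one then doubles and invokes the closed case. The closest work to ours is that of Shi, Wang, Wu, and Zhu \cite{SWWZ26}, who treat the larger class of open SYS manifolds. They slice a large domain by weighted minimal hypersurfaces with free boundary until they reach a surface, and apply a $\mu$-bubble width estimate on a cover of that surface. For Theorem~\ref{thm:int}, the original proof combines a $\mu$-bubble with the estimates of \cite{BHJ24}. J.~Chen and Hong \cite{CH26} take another route, through noncompact minimizers and spectral splitting theorems.

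Like \cite{SWWZ26}, we slice first and deal with the ends last. Our observation is that if one waits until the slice is a \emph{curve}, a linear cutoff function is all that the ends require. We cut the manifold off at distance $L$ from the compact summand and close it up with an arbitrary metric. The ordinary weighted descent runs in this closed manifold. Its curvature inequality is pointwise, so the region of uncontrolled curvature does no harm. Topology forces the final curve to meet the compact summand, and along the curve we obtain
$$\int\cC_m\,\phi^2\le\Lambda\int(\phi')^2$$
with $\Lambda=\Lambda(n,m)$. For $\phi(s)=1-|s|/L$, the left side is bounded below by a positive constant while the right side is $2\Lambda/L$.

The variational computations are not new, and we include them to keep the proof complete. Weighting by first eigenfunctions goes back to \cite{FCS80,GL83}; see also \cite{SY17}. Descent to dimension one is used for distance estimates in \cite{GL83,Gro18}. Lemma~\ref{lem:step} is a one-step form of the calculation in \cite{BHJ24}, and a variant of the recursion theorem in \cite[Section 2]{CH26}. Lemma~\ref{lem:geod} is the weighted Bonnet--Myers computation of Shen and Ye \cite{ShY97}. Its threshold was matched with \eqref{eq:range} in \cite{CH26}, which also describes related work of Hong and Wang on weighted geodesic lines.

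Section~\ref{sec:prelim} contains a topological lemma and the truncation, and Section~\ref{sec:slicing} contains the descent. Theorems~\ref{thm:SYS} and~\ref{thm:int} are proved in Sections~\ref{sec:SYS} and~\ref{sec:int}.

\section{Preliminaries}\label{sec:prelim}

The SYS condition will be used through the following standard fact.

\begin{lem}\label{lem:loop}
Let $\Sigma$ be a closed oriented surface, possibly disconnected, and let $f:\Sigma\to M$ be a map such that $f_*[\Sigma]$ is not spherical. Then $f$ sends some loop to a non-contractible loop.
\end{lem}
\begin{proof}
Give each component of $\Sigma$ a cell structure with a single $2$-cell. If every loop has contractible image, then on each component $f$ is homotopic to a map that is constant on the $1$-skeleton. Such a map factors through $S^2$, so $f_*[\Sigma]$ is a sum of spherical classes and is itself spherical.
\end{proof}

The next lemma is the only place where $X$ and completeness appear.

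\begin{lem}[Truncation]\label{lem:trunc}
Let $N^n$ be closed and oriented, and suppose that $N\# X$ has a complete metric with $\cC_m>0$. Given $\Lambda>0$, there exist $L>0$, a closed oriented Riemannian manifold $Z^n$, and a compact set $K\subset Z$ such that
\begin{itemize}
\item there is a smooth map $c:Z\to N$ of degree one that is constant on $Z\setminus K$;
\item every unit speed curve $\gamma:[-L,L]\to Z$ with $\gamma(0)\in K$ satisfies
\begin{equation}\label{eq:tent}
\int_{-L}^L\cC_m(\gamma(s))\,\phi^2\,ds>\Lambda\int_{-L}^L(\phi')^2\,ds,
\qquad\text{where }\phi(s)=1-\frac{|s|}{L}.
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
Let $B\subset N$ be the open ball removed in the connected sum. Let $Y$ be $N\# X$ if this is orientable, and its orientation double cover otherwise. Then $Y$ is complete and contains a copy $K$ of $N\setminus B$. Orient $Y$ to agree with $N$ on $K$. The closed $t$-neighborhoods $K_t$ of $K$ are compact, so $\varepsilon:=\min_{K_1}\cC_m>0$. Fix $L>\max\{2,4\Lambda/\varepsilon\}$.

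Choose a compact connected smooth domain in $Y$ whose interior contains $K_L$, and let $Z$ be its double. (If $Y$ is compact, take $Z=Y$.) Give $Z$ any metric that agrees with that of $Y$ near $K_L$, which we regard as lying in one half of $Z$. Take a smooth map $N\to N$ that is homotopic to the identity and constant near $\overline B$. Its restriction to $K$, extended by that constant, is the map $c$.

A curve $\gamma$ as in the statement satisfies $\gamma(s)\in K_{|s|}$. Hence $\cC_m>0$ along $\gamma$, and $\cC_m\phi^2\ge\varepsilon/4$ for $|s|\le1$. The left side of \eqref{eq:tent} is therefore at least $\varepsilon/2$, while the right side equals $2\Lambda/L<\varepsilon/2$.
\end{proof}

\section{Stable weighted slicings}\label{sec:slicing}

No sign condition on curvature is assumed in this section. We use the following classical theorem.

\begin{thm}[\cite{FF60,Sim68,Fed69}]\label{thm:GMT}
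Let $\Sigma$ be a closed oriented Riemannian manifold of dimension $3\le d\le 7$. Every class in $H_{d-1}(\Sigma;\Z)$ contains an integral cycle of least area. This cycle is a finite sum, with positive integer multiplicities, of disjoint smooth closed oriented hypersurfaces. In particular, each of them is two-sided, minimal, and stable.
\end{thm}

The same holds for a weighted area $\int e^w$ with $w\in C^\infty(\Sigma)$, because this is the area in the metric $e^{2w/(d-1)}g_\Sigma$.

For a subspace $Q\subset T_x\Sigma$ with orthonormal basis $\{e_i\}$, write $R_\Sigma(Q)=\sum_{i\ne j}\sec_\Sigma(e_i,e_j)$. For $u\in C^\infty(\Sigma)$, an integer $k\ge0$, and a tangent $r$-plane $Q$, set
$$\cW_k(\Sigma,u;Q)=R_\Sigma-R_\Sigma(Q)-2k\Delta_\Sigma u-k(k+1)|D_\Sigma u|^2.$$
On an $n$-manifold $Z$ we have $\min_Q\cW_0(Z,0;Q)=2\cC_m$. In the setting of Theorem~\ref{thm:SYS} we have $r=1$, so $R_\Sigma(Q)=0$ and $\cW_k$ is the scalar curvature of $g_\Sigma+e^{2u}g_{\T^k}$.

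\begin{lem}[One step of the descent]\label{lem:step}
Let $m\ge2$, $0\le k\le m-1$, and $\dim\Sigma=n-k$. Let $S$ be a closed two-sided immersed hypersurface in $\Sigma$ that is a stable critical point of $\int_Se^{ku}$. Then there is $\hat u\in C^\infty(S)$ such that
$$\cW_{k+1}(S,\hat u;Q)\ge\cW_k(\Sigma,u;Q)$$
for every $r$-plane $Q$ tangent to $S$.
\end{lem}
\begin{proof}
We may assume that $S$ is connected. Let $\nu$ be its unit normal, $A=\langle D\nu,\cdot\rangle$ its second fundamental form, $H=\operatorname{tr}A$, and $u_\nu=\langle D_\Sigma u,\nu\rangle$. By the first and second variation formulas for weighted area (see \cite[Section 2]{BHJ24}), we have $H=-ku_\nu$, and the operator
$$-\Delta_S-k\langle D_Su,D_S\,\cdot\,\rangle-|A|^2-\Ric_\Sigma(\nu,\nu)+kD_\Sigma^2u(\nu,\nu)$$
has nonnegative first eigenvalue. Write a positive first eigenfunction as $e^v$, and put
$$\hat u=\frac{ku+v}{k+1}.$$
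The eigenvalue equation and the identity $\Delta_\Sigma u=\Delta_Su+D^2_\Sigma u(\nu,\nu)+Hu_\nu$ give
\begin{equation}\label{eq:lap}
k\Delta_\Sigma u-(k+1)\Delta_S\hat u\ge|D_Sv|^2+k\langle D_Su,D_Sv\rangle+|A|^2+\Ric_\Sigma(\nu,\nu)-H^2.
\end{equation}
Expanding the squares and using $H^2=k^2u_\nu^2$, we find
\begin{multline}\label{eq:grad}
k(k+1)|D_\Sigma u|^2-(k+1)(k+2)|D_S\hat u|^2\\
=H^2+ku_\nu^2-2|D_Sv|^2-2k\langle D_Su,D_Sv\rangle+\tfrac{k}{k+1}|D_S(u-v)|^2.
\end{multline}
Let $A_Q$ be the restriction of $A$ to $Q$, and let $H_Q$ be its trace. The Gauss equation gives
\begin{equation}\label{eq:gauss}
\big(R_S-R_S(Q)\big)-\big(R_\Sigma-R_\Sigma(Q)\big)=-2\Ric_\Sigma(\nu,\nu)+H^2-|A|^2-H_Q^2+|A_Q|^2.
\end{equation}
Adding twice \eqref{eq:lap} to \eqref{eq:grad} and \eqref{eq:gauss}, we obtain
\begin{equation}\label{eq:gain}
\cW_{k+1}(S,\hat u;Q)-\cW_k(\Sigma,u;Q)\ge|A|^2+ku_\nu^2+|A_Q|^2-H_Q^2.
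\end{equation}
If $r=1$, then $|A_Q|^2=H_Q^2$ and we are done.

In general, let $e_1,\dots,e_{m-1-k}$ be an orthonormal basis of the orthogonal complement of $Q$ in $TS$. The numbers $A(e_i,e_i)$, together with $k$ copies of $u_\nu$, are $m-1$ numbers with sum $-H_Q$. By Cauchy--Schwarz,
$$|A|^2+ku_\nu^2\ge|A_Q|^2+\frac{H_Q^2}{m-1}\qquad\text{and}\qquad|A_Q|^2\ge\frac{H_Q^2}{r}.$$
So the right side of \eqref{eq:gain} is at least
$$\Big(\frac2r+\frac1{m-1}-1\Big)H_Q^2=\frac{\delta+r-2}{r(m-1)}H_Q^2.$$
This is nonnegative because $\delta$ and $r$ are positive integers.
\end{proof}

\begin{prop}\label{prop:slice}
Let $Z^n$ be a closed oriented Riemannian manifold, and let $\alpha_1,\dots,\alpha_{m-1}\in H^1(Z;\Z)$. Then there are a closed oriented manifold $\Sigma^{r+1}$, possibly disconnected, an isometric immersion $\iota:\Sigma\to Z$, and $u\in C^\infty(\Sigma)$ such that
$$\iota_*[\Sigma]=[Z]\frown(\alpha_1\smile\dots\smile\alpha_{m-1})\qquad\text{and}\qquad\cW_{m-1}(\Sigma,u;Q)\ge2\,\cC_m\circ\iota$$
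for all tangent $r$-planes $Q$. Here $\cC_m$ is the intermediate curvature of $Z$.
\end{prop}
\begin{proof}
For $0\le k\le m-1$ we construct $\iota_k:\Sigma_k^{n-k}\to Z$ and $u_k$ with $\cW_k(\Sigma_k,u_k;\cdot)\ge2\,\cC_m\circ\iota_k$. Start with $\Sigma_0=Z$ and $u_0=0$. Given the $k$th stage with $k\le m-2$, use Theorem~\ref{thm:GMT} to minimize $\int e^{ku_k}$ in the class $[\Sigma_k]\frown\iota_k^*\alpha_{k+1}$. Let $\Sigma_{k+1}$ be the disjoint union of the resulting hypersurfaces, each repeated according to its multiplicity. Lemma~\ref{lem:step} supplies $u_{k+1}$, and naturality of the cap product gives $(\iota_{k+1})_*[\Sigma_{k+1}]=(\iota_k)_*[\Sigma_k]\frown\alpha_{k+1}$. The stage $k=m-1$ has the stated properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:SYS}}\label{sec:SYS}

Here $m=n-1$ and $r=1$. The descent reaches a surface, and one more step takes it to a closed curve.

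\begin{proof}[Proof of Theorem~\ref{thm:SYS}]
Suppose that $M\# X$ has a complete metric with $R=2\cC_{n-1}>0$. Take $L$, $Z$, $K$, $c$, $\phi$ from Lemma~\ref{lem:trunc}, with $N=M$ and $\Lambda=2$. Apply Proposition~\ref{prop:slice} to the classes $\alpha_i=c^*\beta_i$. Since $c$ has degree one, the resulting surface $\Sigma$ satisfies
$$(c\circ\iota)_*[\Sigma]=[M]\frown(\beta_1\smile\dots\smile\beta_{n-2}).$$
By Lemma~\ref{lem:loop}, some loop in $\Sigma$ has non-contractible image in $M$. Let $S$ minimize $\int e^{(n-2)u}\,ds$ in the free homotopy class of this loop. It is a closed geodesic of a conformal metric on the closed oriented surface $\Sigma$, so it is smoothly immersed and two-sided, and it is stable because it minimizes. Its image in $M$ is not a point, so its image in $Z$ meets $K$.

Parametrize $S$ periodically by arclength. This gives a unit speed curve $\gamma:\R\to Z$, and we may arrange that $\gamma(0)\in K$. Lemma~\ref{lem:step} with $k=n-2$ gives a periodic function $f=\hat u$ such that
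$$R_Z(\gamma(s))\le\cW_{n-1}(S,f;TS)=-2(n-1)f''-n(n-1)(f')^2.$$
Multiply by $\phi^2$ and integrate by parts over $[-L,L]$:
$$2\int\cC_{n-1}(\gamma)\,\phi^2\le(n-1)\int\Big(4f'\phi\,\phi'-n(f'\phi)^2\Big)\le\frac{4(n-1)}{n}\int(\phi')^2.$$
This contradicts \eqref{eq:tent} with $\Lambda=2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:int}}\label{sec:int}

\subsection{Weighted geodesics}
When $r>1$, a curve in $\Sigma^{r+1}$ is not a hypersurface. The following computation, due to Shen and Ye \cite{ShY97}, replaces the last use of Lemma~\ref{lem:step}. Set
$$\Lambda=r+\frac{(m-1)(r-2)^2}{\delta}.$$

\begin{lem}\label{lem:geod}
Let $\Sigma$, $\iota$, $u$ be as in Proposition~\ref{prop:slice}, and put $k=m-1$. Let $\gamma$ be a smooth unit speed path in $\Sigma$ that minimizes $\int e^{ku}\,ds$ in its homotopy class with fixed endpoints. Then
$$\int\cC_m(\iota\circ\gamma)\,\phi^2\le\Lambda\int(\phi')^2$$
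for every continuous piecewise smooth function $\phi$ vanishing at the endpoints.
\end{lem}
\begin{proof}
All derivatives and curvatures other than $\cC_m$ are those of $\Sigma$. Let $T=\gamma'$, and let $E_1,\dots,E_r$ be an orthonormal normal frame along $\gamma$ that is parallel for the normal connection. Write $u_i=\langle Du,E_i\rangle$ and $\psi=e^{-ku/2}\phi$. For the variation $\exp_\gamma(t\psi E_i)$, the first two $t$-derivatives of the speed at $t=0$ are
$$-\psi\langle D_TT,E_i\rangle\qquad\text{and}\qquad(\psi')^2-\sec(T,E_i)\psi^2,$$
and those of $u$ are $\psi u_i$ and $\psi^2D^2u(E_i,E_i)$. The first variation vanishes for all $\psi$, so $\langle D_TT,E_i\rangle=ku_i$. The second variation then gives
$$0\le\int e^{ku}\Big((\psi')^2+\big(kD^2u(E_i,E_i)-k^2u_i^2-\sec(T,E_i)\big)\psi^2\Big).$$
Along $\gamma$ we have $u''=D^2u(T,T)+k\sum_iu_i^2$. Summing over $i$ therefore yields
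$$0\le\int e^{ku}\Big(r(\psi')^2+\big(k\Delta u-\Ric(T,T)-ku''\big)\psi^2\Big).$$
Since $R-R(T^\perp)=2\Ric(T,T)$, the inequality $\cW_k(\Sigma,u;T^\perp)\ge2\cC_m$ implies
$$k\Delta u-\Ric(T,T)\le-\cC_m-\tfrac{k(k+1)}2(u')^2.$$
We insert this, substitute for $\psi$, and integrate the $u''$ term by parts. Since $\delta=2(k+1)-kr$, we get
\begin{align*}
\int\cC_m\,\phi^2&\le\int\Big(r\big(\phi'-\tfrac k2u'\phi\big)^2+2ku'\phi\,\phi'-\tfrac{k(k+1)}2(u'\phi)^2\Big)\\
&=r\int(\phi')^2+k\int\Big((2-r)u'\phi\,\phi'-\tfrac\delta4(u'\phi)^2\Big).
\end{align*}
As $\delta>0$, the last integrand is at most $(r-2)^2(\phi')^2/\delta$.
\end{proof}

\subsection{A long geodesic through $K$}
It remains to find a minimizing path that meets $K$ far from both of its endpoints.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Suppose that $N\# X$ has a complete metric with $\cC_m>0$. Take $L$, $Z$, $K$, $c$ from Lemma~\ref{lem:trunc}, with $\Lambda$ as above. We may assume that $F$ is smooth, and we put $G=F\circ c$. On $M\times\T^m$, let $\theta_1,\dots,\theta_m$ and $\Theta$ be the pullbacks of volume forms of integral one on the circle factors and on $M$.

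Apply Proposition~\ref{prop:slice} to the integral classes $\alpha_i=G^*[\theta_i]$, $1\le i\le m-1$. The closed $1$-form $\omega=(G\circ\iota)^*\theta_m$ on $\Sigma$ vanishes outside $\iota^{-1}(K)$, and
$$\int_\Sigma\omega\wedge(G\circ\iota)^*\Theta=\pm\int_ZG^*(\theta_1\wedge\dots\wedge\theta_m\wedge\Theta)=\pm\deg F\ne0.$$
By Stokes' theorem $\omega$ is not exact, so it has positive integral over some loop. A sufficiently high iterate $\sigma$ of that loop satisfies $\int_\sigma\omega>2L\max_\Sigma|\omega|$.

Since $\Sigma$ is closed, the homotopy class of $\sigma$ with fixed endpoints contains a shortest geodesic of the metric $e^{2(m-1)u}g_\Sigma$. Parametrize it by $g_\Sigma$-arclength as $\gamma:[0,\ell]\to\Sigma$. Then
$$\int_\gamma\omega=\int_\sigma\omega>2L\max_\Sigma|\omega|.$$
In particular $\ell>2L$. The initial and final segments of length $L$ together contribute at most $2L\max_\Sigma|\omega|$ to the integral. Hence $\omega(\gamma'(s_0))\ne0$ for some $s_0\in[L,\ell-L]$, and so $\iota(\gamma(s_0))\in K$.

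Now apply Lemma~\ref{lem:geod} with $\phi(s)=\max\{0,\,1-|s-s_0|/L\}$. The result contradicts \eqref{eq:tent} for the curve $s\mapsto\iota(\gamma(s_0+s))$.
\end{proof}

\end{document}
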